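\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bfc}{\boldsymbol{c}}
\newcommand{\bfp}{\boldsymbol{p}}
\newcommand{\fraki}{\mathfrak{i}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PU}{\mathrm{PU}}
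\newcommand{\SO}{\mathrm{SO}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\begin{document}

\title[On Kernels of Quantum Representations]{On Kernels of Quantum Representations of the Five-Holed Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every odd level $r \geqs 9$, we show that the kernel of the $\SO(3)$ quantum representation of the mapping class group of the five-holed sphere is generated by boundary twists and by $r$th powers of Dehn twists. A single $6$-dimensional block already has this kernel. Its image is discrete in $\PU(4,2)$, and has infinite index in the arithmetic group provided by integrality. The proof turns a homological model of this block into a complete spacelike immersion.
\end{abstract}

\maketitle

\section{Introduction}

The Witten--Reshetikhin--Turaev TQFTs \cite{RT91,BHMV95} provide, for every odd level $r$, projective representations of mapping class groups that we call \textit{WRT representations}. At prime levels they preserve lattices over cyclotomic integers \cite{GM07}, so they take values in arithmetic groups. This has been used to construct finite quotients of mapping class groups \cite{MR12} and to prove that many mapping classes act with infinite order \cite{D26}. Two basic questions remain open for most surfaces. The first concerns the kernel: it contains the $r$th power of every Dehn twist, and one would like to know whether these powers account for all of it. The second concerns the image, which may or may not have finite index in the ambient arithmetic group. See \cite{F23} for a survey. De Renzi and Martel \cite{DRM22,DRM24} showed that homological models give access to the arithmetic of non-semisimple quantum representations, whose study is largely motivated by the search for smaller kernels.

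Exact kernels are known essentially when a representation uniformizes a moduli space. For braids on three strands, Funar and Kohno \cite{FK14} determined the kernel of the Burau representation at roots of unity using triangle groups. At level $5$, Deroin and March\'e \cite{DeM22} showed that, for a few small surfaces, WRT representations are holonomies of complex hyperbolic structures. For the five-holed sphere, this recovers a ball quotient of Hirzebruch \cite{H83}. Such uniformizations are sporadic in dimension two or more. To our knowledge, the kernel has not been determined at infinitely many levels for any surface whose moduli space has dimension at least two. For generic parameters, faithful representations of braid groups are known \cite{B01,K02}, but the proofs compare degrees of polynomials, and say nothing about roots of unity.

\subsection{Main result}

We answer the first question for the five-holed sphere $\varSigma$, and the second one for one of its blocks. Let $G$ be the quotient of $\Mod(\varSigma)$ by boundary twists. Let $N_r \subset G$ be the normal subgroup generated by $r$th powers of Dehn twists, and set $G_r := G/N_r$. For every coloring $\bfc$ of $\partial\varSigma$, the WRT representation $\rho_{r,\bfc}$, which is recalled in Section~\ref{S:WRT}, factors through $G_r$. Let us set
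\[
 \bfc_0 := (2,2,2,2,4).
\]

\begin{theorem}\label{T:kernel}
If $r \geqs 9$ is odd, then the kernel of $\rho_{r,\bfc_0} : G \to \PGL_6(\C)$ is exactly $N_r$. In particular, $\bigcap_{\bfc} \ker \rho_{r,\bfc} = N_r$.
\end{theorem}

The representation $\rho_{r,\bfc_0}$ depends on a primitive $r$th root of unity $\zeta$, although its kernel does not. It preserves a $\Z[\zeta]$-lattice equipped with a Hermitian form, see Section~\ref{S:isomorphism}. We denote by $\varLambda_r$ the image in $\PGL_6(\C)$ of the unitary group of this lattice.

\begin{theorem}\label{T:image}
If $r \geqs 9$ is odd, then, for a suitable choice of $\zeta$, the representation $\rho_{r,\bfc_0}$ embeds $G_r$ as a discrete subgroup of $\PU(4,2)$, and the norm of $\rho_{r,\bfc_0}(g)$ grows exponentially with the word length of $g \in G_r$. The image has infinite index in the arithmetic group $\varLambda_r$.
\end{theorem}

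The groups $G_r$ are of independent interest. They are hyperbolic for suitable large $r$ \cite{DHS21}, and they contain with finite index the fundamental groups of Hirzebruch's Kummer covers of the plane branched along the complete quadrilateral \cite{H83}.

\begin{corollary}\label{C:linear}
If $r \geqs 7$ is odd, then $G_r$ embeds into $\GL_n(\Z)$ for some $n$. In particular, it is residually finite.
\end{corollary}

We also obtain information on kernels in arbitrary genus.

\begin{corollary}\label{C:subsurface}
Let $r \geqs 9$ be odd, and let $\varSigma$ be embedded in the interior of a compact connected oriented surface $S$, with no complementary component a disc. If $f \in \Mod(\varSigma)$ is in the kernel of the level $r$ WRT representation of $S$ for every coloring of $\partial S$, then $f$ is a product of twists along $\partial\varSigma$ and of $r$th powers of Dehn twists.
\end{corollary}

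These results do not decide whether the non-semisimple representations of \cite{DRM24} are faithful. They also leave open the WRT kernel at level $7$, at even levels, and for larger surfaces.

\subsection{Strategy of the proof}

The representation $\rho_{r,\bfc_0}$ is a specialization of the Lawrence--Krammer--Bigelow representation, so it acts on the twisted homology of a space of configurations of two points. Dually, it is the monodromy of a variation of Hodge structure $V$ over the moduli space $\calM_{0,5}$. Hodge structures on genus zero conformal blocks were studied in \cite{L09,DeM22,Go24}. What we add is a choice of block and of root of unity for which two things happen at every level.

First, the Hodge numbers are $(1,2,3)$, and the derivatives of the top Hodge line span the middle piece. The period map to $\PP(V)$ is therefore \textit{spacelike}: its tangent spaces are maximal negative definite subspaces. Second, the period map behaves like an $r$th root of a local equation along each boundary divisor. It therefore extends to an immersion of a compact orbifold with fundamental group $G_r$. This is a two-point analogue of the integrality condition of Deligne and Mostow \cite{DM86}.

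Unlike in their setting, the target has dimension $5$ while the source has dimension $2$, so there is no uniformization. We use instead a principle from pseudo-Riemannian geometry, familiar from \cite{Me07,CTT19}: a complete spacelike immersion of maximal dimension has contractible source. The relevant source has fundamental group $\ker\rho_{r,\bfc_0}/N_r$, which must then be trivial.

\subsection{Structure of the paper}

In Section~\ref{S:WRT}, we recall the properties of WRT representations that we need. In Section~\ref{S:homology}, we introduce twisted homology groups and their period map, and in Section~\ref{S:isomorphism} we identify their monodromy with $\rho_{r,\bfc_0}$. In Section~\ref{S:Hodge}, we show that the period map is spacelike, and in Section~\ref{S:boundary} we extend it across the boundary. Each of these two steps relies on one explicit computation, postponed to Appendices~\ref{A:forms} and \ref{A:periods} respectively. In Section~\ref{S:spacelike}, we prove the contractibility criterion. The results stated above are deduced in Section~\ref{S:main}.

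\section{WRT representations of mapping class groups}\label{S:WRT}

Let $r$ be odd, and let $\zeta$ be a primitive $r$th root of unity. Let $X_j$ be the simple module of highest weight $j$ over the quantum group of $\fsl_2$ at $\zeta$. The \textit{colors} of the $\SO(3)$ theory are the even integers $0 \leqs j \leqs r-3$. The theory assigns a vector space $Z_r(S,\bfc)$, with a projective action of $\Mod(S)$, to every compact oriented surface $S$ with a coloring $\bfc$ of its boundary components \cite{RT91,BHMV95}. Changing $\zeta$ replaces this action by a Galois conjugate.

If $S'$ is obtained by cutting $S$ along a multicurve, then
\begin{equation}\label{E:gluing}
 Z_r(S,\bfc) \cong \bigoplus_{\bfc'} Z_r(S',\bfc \sqcup \bfc' \sqcup \bfc'),
\end{equation}
where $\bfc'$ runs over the colorings of the multicurve. This decomposition is compatible with mapping classes supported in $S'$, and the spaces are multiplicative under disjoint union. The Dehn twist along a curve of color $j$ acts on the corresponding summand by $\zeta^{\pm j(j+2)/2}$. For $S = \varSigma$, we thus obtain projective representations $\rho_{r,\bfc}$ of $G$ that are trivial on $N_r$.

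If we regard the fifth boundary component as the outer boundary of a disc, then $G$ is the quotient of the pure braid group $P_4$ by its center. Suppose $r \geqs 9$. The weights of $X_2^{\otimes 4}$ are at most $8 \leqs r-1$, so this module is semisimple, with the classical multiplicities. Hence $Z_r(\varSigma,\bfc_0)$ is the $6$-dimensional space of highest weight vectors of weight $4$ in $X_2^{\otimes 4}$, and $P_4$ acts on it through the R-matrix.

\section{Twisted homology groups}\label{S:homology}

We say that rational numbers $\mu_1,\ldots,\mu_5,\gamma$ are \textit{admissible weights of level $r$} if they satisfy the following two conditions. First,
\begin{equation}\label{E:W1}
 \sum_{i=1}^5 \mu_i = 2+2\gamma, \qquad 2\gamma,\ \mu_i,\ 2\mu_i-2\gamma \in (0,1)
\end{equation}
for every $i$. Second, for all $i \neq j$, the numbers
\[
 e_{ij} := 1-\mu_i-\mu_j, \qquad e'_{ij} := 2e_{ij}+2\gamma
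\]
satisfy
\begin{equation}\label{E:W2}
 re_{ij} = \pm 1, \qquad re'_{ij} \in \Z, \qquad e'_{ij},\ e'_{ij}-e_{ij} \in (0,1).
\end{equation}

\begin{lemma}\label{L:weights}
Let $r \geqs 9$ be odd, and let $\varsigma = \pm 1$ be congruent to $r$ modulo $4$. Then
\begin{equation}\label{E:quantum_weights}
 \gamma = \frac{r-\varsigma}{4r}, \qquad \mu_1 = \ldots = \mu_4 = 2\gamma = \frac12 - \frac{\varsigma}{2r}, \qquad \mu_5 = \frac12+\frac{3\varsigma}{2r}
\end{equation}
are admissible weights of level $r$, and $e^{2\pi\fraki\gamma}$ is a primitive $r$th root of unity.
\end{lemma}

\begin{proof}
For distinct $i,j \leqs 4$, we have
\begin{align*}
 2\mu_i-2\gamma &= \frac{r-\varsigma}{2r}, & e_{ij} &= \frac{\varsigma}{r}, & e'_{ij} &= \frac{r+3\varsigma}{2r}, \\
 2\mu_5-2\gamma &= \frac{r+7\varsigma}{2r}, & e_{i5} &= -\frac{\varsigma}{r}, & e'_{i5} &= \frac{r-5\varsigma}{2r}.
\end{align*}
Equations~\eqref{E:W1} and \eqref{E:W2} follow. The integer $r\gamma$ is prime to $r$, since $4r\gamma = r-\varsigma$.
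\end{proof}

From now on, we fix admissible weights, and we set $\kappa := \frac12-\gamma$. For a tuple $\bfp = (p_1,\ldots,p_5)$ of distinct points of $\PP^1$, let $C = C_{\bfp}$ be the space of unordered pairs $\{z_1,z_2\}$ of distinct points of $\PP^1 \smallsetminus \{p_1,\ldots,p_5\}$. Under the identification $\mathrm{Sym}^2\PP^1 = \PP^2$, it is the complement of a smooth conic $\{Q=0\}$ and of five tangent lines $\{\ell_i=0\}$. We consider the multivalued form
\begin{equation}\label{E:omega}
 \omega := (z_1-z_2)^{2\gamma} \prod_{a=1}^2\prod_{i=1}^5 (z_a-p_i)^{-\mu_i} \, \rmd z_1 \wedge \rmd z_2,
\end{equation}
where factors with $p_i = \infty$ are omitted. Up to a constant, we have
\[
 \omega = Q^{-\kappa} \prod_{i=1}^5 \ell_i^{-\mu_i} \, \varOmega,
\]
where $\varOmega$ is the standard generator of $H^0(\PP^2,K_{\PP^2}(3))$. Since $2\kappa+\sum_i\mu_i = 3$, the form $\omega$ has no zeros or poles on $C$. Let $\calL$ be the rank one local system in which it takes values, and set
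\[
 V := H^2(C;\calL), \qquad \calH := H_2^\BM(C;\calL^\vee).
\]

\begin{lemma}\label{L:clean}
The natural maps $H^2_c(C;\calL) \to V$ and $H_2(C;\calL^\vee) \to \calH$ are isomorphisms. The spaces $V$ and $\calH$ are dual to each other, and have dimension $6$.
\end{lemma}

\begin{proof}
Blowing up each point of tangency twice gives a normal crossing compactification $j : C \to \bar C$. The monodromies around the boundary components are $e^{\pm 2\pi\fraki a}$, where $a$ is one of
\[
 \kappa, \qquad \mu_i, \qquad \mu_i+\kappa, \qquad 2(\mu_i+\kappa) = 1+2\mu_i-2\gamma.
\]
None of these numbers is an integer, by Equation~\eqref{E:W1}. Hence $j_!\calL = j_*\calL = Rj_*\calL$, and similarly for $\calL^\vee$. This gives both isomorphisms. Since $C$ is affine, its cohomology vanishes above degree $2$, and its compactly supported cohomology vanishes below degree $2$. Thus $\dim V = \chi(C) = \binom{-3}{2} = 6$.
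\end{proof}

If $I$ and $J$ are open arcs in $\PP^1 \smallsetminus \{p_1,\ldots,p_5\}$ that are disjoint and end at the marked points, we write $I^{(2)}$ for the set of pairs in $I$, and $IJ$ for the set of pairs with one point on each arc. Together with a branch of $\omega$, these sets define classes in $\calH$. Their pairings with $[\omega] \in V$ are the integrals of $\omega$, which converge absolutely by Equation~\eqref{E:W1}.

\begin{lemma}\label{L:basis}
Let $I_1,I_2,I_3$ be the consecutive arcs of an embedded path through four of the marked points. Then the classes $I_a^{(2)}$ and $I_aI_b$, for $a < b$, form a basis of $\calH$.
\end{lemma}

\begin{proof}
Replace the remaining marked point by a boundary circle, and let $C'$ be the configuration space of the resulting closed punctured disc. The six classes form a basis of $H_2^\BM(C';\calL^\vee)$, see \cite[Lemma~3.1]{B04}. The isomorphism $H_2(C;\calL^\vee) \to \calH$ factors through this $6$-dimensional space, so $H_2^\BM(C';\calL^\vee) \to \calH$ is an isomorphism too.
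\end{proof}

If we fix three of the marked points and let the other two move, then the spaces $V$ form a flat bundle over $\calM_{0,5}$, with a holomorphic section $[\omega]$. Another normalization multiplies $\omega$ by a multivalued function of $\bfp$ alone, so the associated flat projective bundle is intrinsic. Since $\pi_1(\calM_{0,5}) = G$, we obtain a monodromy representation and an equivariant \textit{period map}
\[
 \varphi : G \to \PGL(V), \qquad \varPi : \calT \to \PP(V),
\]
where $\calT$ is the universal cover of $\calM_{0,5}$, and $\varPi$ records the line spanned by $[\omega]$. We will see in Proposition~\ref{P:independence} that $[\omega]$ never vanishes.

\section{Isomorphism between quantum and homological representations}\label{S:isomorphism}

Let $C'$ be the space of unordered pairs of points in a closed disc with four punctures. Give it the local system with monodromy $x$ when a point encircles a puncture, and $t$ when the two points are exchanged. The braid group acts on $H_2^\BM(C')$, which is free of rank $6$ over $\Z[x^{\pm 1},t^{\pm 1}]$. We use the following theorem: for
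\[
 x = q^{2\alpha}, \qquad t = -q^{-2},
\]
this representation is projectively isomorphic to the R-matrix representation on highest weight vectors of weight $4\alpha-4$ in the fourth tensor power of the Verma module of highest weight $\alpha$ over $U_q\fsl_2$. This is due to Jackson and Kerler \cite{JK11} for generic parameters. Martel \cite{M22} proved the Borel--Moore version over the ring of Laurent polynomials, which can be specialized at roots of unity.

\begin{proposition}\label{P:isomorphism}
For the weights of Equation~\eqref{E:quantum_weights}, the representation $\varphi$ is dual to $\rho_{r,\bfc_0}$, for a suitable primitive $r$th root of unity $\zeta$.
\end{proposition}

\begin{proof}
Put $p_5 = \infty$. By the proof of Lemma~\ref{L:basis}, the space $\calH$ is the specialization of $H_2^\BM(C')$ at
\[
 x = e^{-4\pi\fraki\gamma}, \qquad t = e^{-2\pi\fraki\kappa} = -e^{2\pi\fraki\gamma},
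\]
up to inverting both values, depending on conventions. By Lemma~\ref{L:weights}, we can write $x = \zeta^4$ and $t = -\zeta^{-2}$ for a primitive $r$th root of unity $\zeta$. This is the case $\alpha = 2$, $q = \zeta$ of the theorem above. Only the top three weight spaces of the Verma module contribute to the weight $4\alpha-4$, and for $\alpha = 2$ they are the weight spaces of $X_2$. Hence $\calH \cong Z_r(\varSigma,\bfc_0)$ as projective representations.
\end{proof}

The basis of Lemma~\ref{L:basis} spans a $\Z[\zeta]$-lattice in $\calH$ that is invariant under $P_4$. The twisted intersection form on $H_2(C;\calL^\vee) \cong \calH$ is invariant, Hermitian, and defined over $\Q(\zeta)$. These are the lattice and the form that define $\varLambda_r$. The form is dual to the one on $V$ that we study next.

\section{Hodge decomposition}\label{S:Hodge}

Let $Y$ be the normalization of $\bar C$ in the finite cyclic cover of $C$ on which $\omega$ becomes single-valued. Let $\chi$ be the character of the deck group carried by $\omega$. By the proof of Lemma~\ref{L:clean}, we have $V = H^2(Y;\C)_\chi$. The projective surface $Y$ has only cyclic quotient singularities, which can be resolved simultaneously as $\bfp$ varies. Therefore
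\[
 V = V^{2,0} \oplus V^{1,1} \oplus V^{0,2}
\]
is a summand of a polarized variation of Hodge structure. We write $F^2 := V^{2,0}$ and $F^1 := V^{2,0} \oplus V^{1,1}$.

All classes in $V$ are primitive, because $H^4(Y;\C)_\chi = 0$ and the polarization can be chosen invariant. By the Hodge--Riemann relations, the three summands are orthogonal for the flat Hermitian form
\[
 \langle a,b \rangle := \int_Y a \wedge \bar b,
\]
which is positive definite on $V^{2,0}$ and $V^{0,2}$, and negative definite on $V^{1,1}$.

\begin{proposition}\label{P:independence}
Fix $p_3$, $p_4$, and $p_5 = \infty$, and use $p_1,p_2$ as coordinates on $\calM_{0,5}$. Then the class of $\omega$ and its Gauss--Manin derivatives with respect to $p_1$ and $p_2$ are linearly independent at every point.
\end{proposition}

For a proof of Proposition~\ref{P:independence}, see Appendix~\ref{A:forms}.

\begin{proposition}\label{P:Hodge}
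The spaces $V^{2,0}$, $V^{1,1}$, $V^{0,2}$ have dimensions $1$, $2$, $3$, so $V$ has signature $(4,2)$. Moreover, $\varPi = F^2$, and the differential of $\varPi$ is an isomorphism
\begin{equation}\label{E:Higgs}
 T\calT \to \mathrm{Hom}(F^2,F^1/F^2).
\end{equation}
\end{proposition}

\begin{proof}
The space $V^{2,0}$ consists of the square-integrable holomorphic forms on $C$ with values in $\calL$. Near a point of tangency, we can choose coordinates $u,v$ in which the line and the conic are $v = 0$ and $v = u^2$. The function $|v|^{-2a}|v-u^2|^{-2b}$ is integrable near the origin if $a < 1$, $b < 1$, and $a+b < \frac32$.

For $\omega$, we have $a = \mu_i$ and $b = \kappa$, so $[\omega] \in V^{2,0}$. Every element of $V^{2,0}$ has the form $g\omega$, for a rational function $g$ that is regular on $C$. Since $\mu_i,\kappa > 0$, a pole of $g$ along a line or along the conic would destroy integrability. Thus $g$ is constant, and $\dim V^{2,0} = 1$.

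Next, for every linear form $\ell$, the expression
\[
 \ell \, Q^{\kappa-1} \prod_{i=1}^5 \ell_i^{\mu_i-1} \, \varOmega
\]
is homogeneous of degree zero, and defines a form with values in $\calL^\vee$. It is square-integrable, because
\[
 (1-\mu_i)+(1-\kappa) = \tfrac32-(\mu_i-\gamma) < \tfrac32.
\]
The complex conjugates of these forms show that $\dim V^{0,2} \geqs 3$.

By Griffiths transversality, the derivatives of $[\omega]$ lie in $F^1$. Proposition~\ref{P:independence} then gives $\dim F^1 \geqs 3$. Since $\dim V = 6$, both inequalities are equalities, and the map \eqref{E:Higgs} is an isomorphism.
\end{proof}

\section{Period map at the boundary}\label{S:boundary}

The boundary of the Deligne--Mumford compactification $\bar\calM_{0,5}$ is a normal crossing divisor with ten irreducible components $D_{ij}$, along which $p_i$ and $p_j$ collide. Meridians of these components represent the conjugacy classes of Dehn twists in $G$. Near a boundary point, there are coordinates $\varepsilon_1,\varepsilon_2$ in which the boundary is given by $\varepsilon_1 = 0$ or by $\varepsilon_1\varepsilon_2 = 0$. A \textit{root chart} is the bidisc obtained by replacing each local equation $\varepsilon_k$ of the boundary by $\tau_k := \varepsilon_k^{1/r}$.

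\begin{proposition}\label{P:expansion}
The image under $\varphi$ of every Dehn twist has order dividing $r$. Furthermore, every $D_{ij}$ contains a point, lying on no other boundary component, at which $\varPi$ extends to a holomorphic immersion in a root chart.
\end{proposition}

The proof of Proposition~\ref{P:expansion} is a direct estimate of periods, and is given in Appendix~\ref{A:periods}. Its first claim implies that the Hodge flag $F^2 \subset F^1 \subset V$ is single-valued on the complement of the boundary in each root chart.

\begin{proposition}\label{P:extension}
The Hodge flag extends holomorphically over every root chart. At every point of the chart, $F^2$ is a positive line, its orthogonal complement in $F^1$ is negative definite, and the differential of $\varPi = F^2$ is an isomorphism onto $\mathrm{Hom}(F^2,F^1/F^2)$.
\end{proposition}

\begin{proof}
The local monodromies of $V$ are quasi-unipotent by the monodromy theorem, and have finite projective order. They therefore have finite order. The same holds for the sum of the Galois conjugates of $V$, which is a polarized variation of Hodge structure with an integral lattice.

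We now use Griffiths' extension theorem \cite{Gr70,S73}: a polarized variation with trivial monodromy, defined on the complement of some coordinate hyperplanes in a polydisc, extends to a polarized variation on the whole polydisc. It applies after a further finite cover of the root chart. The flag therefore extends continuously, hence holomorphically, to the root chart itself, and satisfies the Hodge--Riemann relations everywhere.

By continuity, the differential of $\varPi$ takes values in $\mathrm{Hom}(F^2,F^1/F^2)$. It is a morphism between holomorphic bundles of rank $2$, so the zero locus of its determinant is empty or has pure codimension one. By Proposition~\ref{P:Hodge}, this locus lies in the boundary. If it were nonempty, the determinant would vanish along an open subset of some $D_{ij}$. Since $D_{ij}$ is irreducible, it would then vanish along $D_{ij}$ in all root charts. This contradicts Proposition~\ref{P:expansion}.
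\end{proof}

\section{Spacelike immersions}\label{S:spacelike}

Let $W$ be a Hermitian space of signature $(a,b)$, and let $M$ be a connected complex manifold of dimension $b$. Let $\varPi : M \to \PP(W)$ be a holomorphic map whose values are positive lines. Given $m \in M$ and a unit vector $v \in \varPi(m)$, the differential of $\varPi$ sends each $\xi \in T_mM$ to a vector $w \in v^\perp$. We call $\varPi$ \textit{spacelike} if
\[
 \|\xi\|^2 := -\langle w,w \rangle
\]
is positive for every $\xi \neq 0$. This defines a Riemannian metric on $M$, whose distance we denote by $d$.

Fix $m_0 \in M$, and an orthogonal decomposition $W = W_+ \oplus W_-$ into positive and negative definite subspaces with $\varPi(m_0) \subset W_+$. We write $v = v_+ + v_-$ accordingly, so that $\langle v,v \rangle = |v_+|^2-|v_-|^2$. The next result is a Hermitian version of the standard fact that complete spacelike submanifolds are graphs, compare with \cite{Me07,CTT19}.

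\begin{lemma}\label{L:graph}
If $\varPi$ is spacelike and $M$ is complete, then $M$ is contractible. Moreover, every unit vector $v \in \varPi(m)$ satisfies
\begin{equation}\label{E:growth}
 |v_-| \geqs \sinh d(m_0,m).
\end{equation}
\end{lemma}

\begin{proof}
Consider the circle bundle
\[
 \hat M := \{ (m,v) \mid v \in \varPi(m),\ \langle v,v \rangle = 1 \}
\]
over $M$, and the map $P : \hat M \to W_-$ given by $P(m,v) := v_-$. We call a tangent vector of $\hat M$ \textit{horizontal} if its component $w$ in $W$ is orthogonal to $v$. Horizontal spaces project isomorphically to tangent spaces of $M$. If a horizontal vector projects to $\xi$, then
\begin{equation}\label{E:speed}
 \|\xi\|^2 = |w_-|^2-|w_+|^2.
\end{equation}
Thus the differential of $P$ is injective on each horizontal space. Both this space and $W_-$ have real dimension $2b$, so it is an isomorphism. In particular, $P$ is a submersion.

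By Equation~\eqref{E:speed}, the horizontal lift of a path in $W_-$ projects to a path in $M$ that is no longer than the original one. Since $M$ is complete and the fibers of $\hat M \to M$ are compact, every segment in $W_-$ can be lifted in its entirety, from any initial point above one of its ends. Lifting the segments issued from $0$ gives a diffeomorphism
\[
 W_- \times P^{-1}(0) \cong \hat M.
\]
It follows that $P^{-1}(0)$ is a connected manifold of dimension one. It is also a union of fibers of $\hat M \to M$, and it contains the fiber over $m_0$. It is therefore equal to this fiber. Thus the inclusion of a fiber into $\hat M$ is a homotopy equivalence, and all homotopy groups of $M$ vanish.

Finally, consider a horizontal path along which $v_- = \sinh(s)\,e$, for a fixed $e \in W_-$ with $|e| = 1$. Then $|w_-| = \cosh s$ and $|v_+| = \cosh s$, so $|w_+| \geqs \sinh s$. By Equation~\eqref{E:speed}, the projection of the path to $M$ has speed at most $1$. It passes through $m_0$ at $s = 0$, and every point of $\hat M$ lies on such a path. This proves Equation~\eqref{E:growth}.
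\end{proof}

\section{Main theorem}\label{S:main}

We first state the result for arbitrary admissible weights.

\begin{theorem}\label{T:general}
For admissible weights of level $r$, the kernel of $\varphi : G \to \PU(V)$ is $N_r$. The group $G_r$ acts properly and cocompactly on a contractible complex surface. There is a constant $A > 0$ such that
\[
 \|\varphi(g)\| \geqs A^{-1} e^{|g|/A}
\]
for every $g \in G_r$, where $|g|$ is the word length, and the norm is that of a unitary representative.
\end{theorem}

\begin{proof}
Set $K := \ker\varphi$, so that $N_r \subset K$ by Proposition~\ref{P:expansion}. The period map descends to the cover $\calT/K$ of $\calM_{0,5}$.

Consider a boundary point at which $k$ components meet. Its local fundamental group is $\Z^k$, and $(r\Z)^k$ maps into $K$. The quotient $(\Z/r\Z)^k$ acts faithfully on the root chart by rotations, and $\varPi$ is equivariant for this action. By Proposition~\ref{P:extension}, the map $\varPi$ is injective near the origin of the chart. Hence no nontrivial element of $(\Z/r\Z)^k$ is in the kernel of $\varphi$.

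It follows that, above a neighborhood of this boundary point, $\calT/K$ is a disjoint union of root charts with their boundary divisors removed. Adding these divisors produces a connected complex surface $M$. The group $G/K$ acts properly on $M$, with compact quotient $\bar\calM_{0,5}$. The kernel of the surjection
\[
 K = \pi_1(\calT/K) \to \pi_1(M)
\]
is normally generated by the meridians of the added divisors, which are the $r$th powers of all Dehn twists. Therefore
\[
 \pi_1(M) \cong K/N_r.
\]

By Propositions~\ref{P:Hodge} and \ref{P:extension}, the period map extends to a spacelike map $M \to \PP(V)$. The dimension of $M$ is $2$, which is the negative index of $V$. The induced metric is invariant under the cocompact action of $G/K$, so it is complete. By Lemma~\ref{L:graph}, the surface $M$ is contractible. In particular, $K = N_r$.

Applying Equation~\eqref{E:growth} to $m = g \cdot m_0$ gives $\|\varphi(g)\| \geqs \sinh d(m_0,g \cdot m_0)$, for the operator norm associated with $|v_+|^2+|v_-|^2$. The last claim now follows from the \v Svarc--Milnor lemma.
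\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:kernel} and \ref{T:image}]
We apply Theorem~\ref{T:general} to the weights of Lemma~\ref{L:weights}. Passing to the dual of a representation in $\PU(4,2)$ changes neither its kernel nor its norms. Proposition~\ref{P:isomorphism} then gives both theorems, except for the claim about $\varLambda_r$.

A torsion-free subgroup of finite index in the linear group $G_r$ acts freely on a contractible manifold of real dimension $4$. Thus $G_r$ has virtual cohomological dimension at most $4$. On the other hand, the symmetric space of $\varLambda_r$ has the symmetric space of $\PU(4,2)$ as a factor, so its dimension is at least $16$, and the $\Q$-rank is at most $2$. By \cite{BS73}, the virtual cohomological dimension of $\varLambda_r$ is at least $14$. Hence the index is infinite.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:linear}]
For $r \geqs 9$, we use the weights of Lemma~\ref{L:weights}. For $r = 7$, we use $\mu_1 = \ldots = \mu_5 = \frac37$ and $\gamma = \frac1{14}$, which are admissible, with $e_{ij} = \frac17$ and $e'_{ij} = \frac37$. In both cases, $P_4$ acts in the basis of Lemma~\ref{L:basis} by matrices with entries in $\Z[\zeta]$. By Theorem~\ref{T:general}, conjugation on $6 \times 6$ matrices embeds $G_r$ into $\GL_{36}(\Z[\zeta])$. We conclude by restriction of scalars.
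\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:subsurface}]
Since $\varSigma$ has an odd number of boundary components, one of them does not lie on a complementary annulus that has both ends on $\varSigma$. Give it the color $4$, and give the others the color $2$.

The product $X_2 \otimes X_2$ contains $X_0$, $X_2$, and $X_4$. By Equation~\eqref{E:gluing}, we can therefore color $\partial S$ so that every complementary component has a nonzero state space. Indeed, this is clear for a planar component with at least three boundary circles on $\varSigma$, and for an annulus colored by $(2,2)$. Every other component has a handle or meets $\partial S$, and either of these can absorb a color $0$, $2$, or $4$.

For this coloring, the state space of $S$ has a summand $Z_r(\varSigma,\bfc_0) \otimes Z'$ with $Z' \neq 0$, on which $f$ acts through the first factor. Hence $\rho_{r,\bfc_0}(f)$ is trivial, and Theorem~\ref{T:kernel} applies.
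\end{proof}

\appendix

\section{Logarithmic forms}\label{A:forms}

We use the following theorem \cite{ESV92,STV95}. Consider a rank one local system on the complement of an arrangement of lines in $\C^2$, defined by a logarithmic form $\alpha$. Suppose that no residue of $\alpha$ is a positive integer, neither along a line of the projective closure, nor along the exceptional divisor over a point where at least three lines meet. Then twisted cohomology is computed by the complex $(A^\bullet,\alpha \wedge)$, where $A^\bullet$ is the algebra generated by the logarithmic differentials of the lines.

\begin{proof}[Proof of Proposition~\ref{P:independence}]
It is enough to prove independence after pulling back to the ordered configuration space. This is the complement in $\C^2$ of the lines $z_a = p_i$, for $i \leqs 4$, and of the diagonal. Let us set
\[
 \xi_{a,i} := \rmd\log(z_a-p_i), \qquad \xi_0 := \rmd\log(z_1-z_2), \qquad \eta_{ij} := \xi_{1,i} \wedge \xi_{2,j}.
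\]
Let $\nu_i := -\mu_i$ for $i \leqs 3$, let $\nu_4 := 1-\mu_4$, and set
\[
 \varPsi := (z_1-z_2)^{2\gamma} \prod_{a=1}^2\prod_{i=1}^4 (z_a-p_i)^{\nu_i}, \qquad \alpha := \rmd\log\varPsi.
\]
The residues to be checked are $\nu_i$ and $2\gamma$ along the affine lines, $2\nu_i+2\gamma$ at the points $(p_i,p_i)$, $2+2\gamma-2\mu_5$ along the line at infinity, and $1-\mu_5$ at the two multiple points on it. By Equation~\eqref{E:W1}, none of them is an integer.

We have $\omega = \varPsi\,\eta_{44}$. For $i = 1,2$, partial fractions give
\[
 \frac{\partial\omega}{\partial p_i} = \mu_i \left( \frac{1}{z_1-p_i}+\frac{1}{z_2-p_i} \right) \omega = \frac{\mu_i}{p_i-p_4} \, \varPsi \, (\eta_{i4}+\eta_{4i}-2\eta_{44}).
\]
The forms $\eta_{44}$, $\eta_{14}+\eta_{41}$, and $\eta_{24}+\eta_{42}$ are linearly independent, and are regular at the general points of the line $z_1 = p_3$ and of the diagonal. It is therefore enough to show that, if $\alpha \wedge \beta$ has no residue along these two lines for some
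\[
 \beta = b_0\xi_0 + \sum_{a,i} b_{a,i}\xi_{a,i} \in A^1,
\]
then $\alpha \wedge \beta = 0$.

Since $\nu_3 \neq 0$, we may subtract a multiple of $\alpha$ from $\beta$ and assume $b_{1,3} = 0$. The residue along $z_1 = p_3$ is then
\[
 \nu_3 \Big( b_0\xi_{2,3} + \sum_{i=1}^4 b_{2,i}\xi_{2,i} \Big).
\]
Its vanishing gives $b_{2,3} = -b_0$, and $b_{2,i} = 0$ for $i \neq 3$. The residue along the diagonal $z_1 = z_2 = z$ is
\[
 \sum_{i=1}^4 \big( 2\gamma(b_{1,i}+b_{2,i})-2\nu_ib_0 \big) \, \rmd\log(z-p_i).
\]
The term $i = 3$ gives $(2\gamma+2\nu_3)b_0 = 0$, so $b_0 = 0$. The other terms then give $b_{1,i} = 0$. Hence $\beta = 0$.
\end{proof}

\section{Periods}\label{A:periods}

\begin{proof}[Proof of Proposition~\ref{P:expansion}]
Fix $i \neq j$, and write $e := e_{ij}$ and $e' := e'_{ij}$. Place the three other marked points at $1$, $2$, $3$, denote their weights by $\lambda_1,\lambda_2,\lambda_3$, and set
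\[
 p_i = s, \qquad p_j = s+\varepsilon.
\]
Then $(\varepsilon,s)$ are coordinates on $\bar\calM_{0,5}$ near a point of $D_{ij} = \{\varepsilon = 0\}$, which we take to be $(0,0)$. We consider the open segments
\[
 I := (s,s+\varepsilon), \qquad J := (1,2), \qquad L := (2,3).
\]
All formulas below hold up to nonzero constant factors.

The integrals of $\omega$ over $J^{(2)}$, $JL$, and $L^{(2)}$ are holomorphic functions $h_{JJ}$, $h_{JL}$, and $h_{LL}$ near $(0,0)$. Substituting $z = s+\varepsilon u$ for each point on $I$ gives
\[
 \int_{IJ}\omega = \varepsilon^e k_J, \qquad \int_{IL}\omega = \varepsilon^e k_L, \qquad \int_{I^{(2)}}\omega = \varepsilon^{e'} k,
\]
where $k_J$, $k_L$, and $k$ are also holomorphic. At $(0,0)$, each of these six functions is a convergent integral of a positive function, and so is nonzero.

Let us write $w(z) := \prod_{n=1}^3 |z-n|^{-\lambda_n}$, and set
\[
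 \nu := \mu_i+\mu_j-2\gamma = 1-(e'-e),
\]
which is positive by Equation~\eqref{E:W2}. Along $\varepsilon = 0$, we have
\[
 \frac{k_J}{k_L} = \frac{\int_J (z-s)^{-\nu} w(z) \, \rmd z}{\int_L (z-s)^{-\nu} w(z) \, \rmd z}.
\]
The logarithmic derivative of this ratio at $s = 0$ is $\nu$ times the difference between two averages of $1/z$, taken with respect to positive measures on $J$ and on $L$. Since $1/z > \frac12$ on $J$ and $1/z < \frac12$ on $L$, it is positive. In the same way, the logarithmic derivative of $h_{JJ}/h_{LL}$ is $\mu_i+\mu_j$ times the difference between averages of $1/z_1+1/z_2$ on $J^{(2)}$ and on $L^{(2)}$. Thus
\begin{equation}\label{E:monotone}
 \frac{\partial}{\partial s} \frac{k_J}{k_L}(0,0) \neq 0, \qquad \frac{\partial}{\partial s} \frac{h_{JJ}}{h_{LL}}(0,0) \neq 0.
\end{equation}

When $\varepsilon$ turns once around $0$, each of the six cycles returns to itself. Its branch of $\omega$ is multiplied by $1$, $e^{2\pi\fraki e}$, or $e^{2\pi\fraki e'}$, according to whether it has $0$, $1$, or $2$ points on $I$. These three eigenvalues are distinct, by Equation~\eqref{E:W2}. The cycles $J^{(2)}$, $JL$, $L^{(2)}$ are independent by Lemma~\ref{L:basis}. The cycles $IJ$, $IL$ are independent by Equation~\eqref{E:monotone}, and $I^{(2)}$ is nonzero because its period is. Hence the six cycles form a basis of $\calH$. Since $re$ and $re'$ are integers, the $r$th power of the Dehn twist acts trivially.

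In the root chart $(\tau,s)$, where $\tau^r = \varepsilon$, the period map is therefore given by
\[
 \varPi = [\, h_{JJ} : h_{JL} : h_{LL} : \tau^{re}k_J : \tau^{re}k_L : \tau^{re'}k \,],
\]
with $re = \pm 1$ and $re' \geqs 1$. If $re = 1$, then all entries are holomorphic, $h_{LL}(0,0) \neq 0$, and two of the affine coordinates of $\varPi$ are
\[
 \left( \frac{h_{JJ}}{h_{LL}},\ \tau\,\frac{k_J}{h_{LL}} \right).
\]
If $re = -1$, we first multiply all entries by $\tau$. Then they are holomorphic, $k_L(0,0) \neq 0$, and two of the affine coordinates are
\[
 \left( \frac{k_J}{k_L},\ \tau\,\frac{h_{LL}}{k_L} \right).
\]
In both cases, Equation~\eqref{E:monotone} shows that the Jacobian with respect to $(\tau,s)$ is nonzero at the origin.
\end{proof}

\end{document}
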